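# Exact late-time energy leakage from disordered transmission lines

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how quickly a pulse leaks out of a lossless transmission line built from random segments. Recent simulations found a power law with a fitted exponent near $-1.1$. We prove that the mean energy in a long line is asymptotic to $A/t$, and we give $A$ exactly in terms of the pulse spectrum, the density of states and the Lyapunov exponent. The result holds at any disorder strength and any source impedance. We also find the time at which a finite line departs from this law, and show that a typical single line obeys it on a logarithmic time average. Finally, we show that the true ensemble average of the spectral energy does not decay along the line, although an average over finitely many realizations does.

## I. Introduction

Anderson localization (AL) confines the modes of a disordered one-dimensional medium [1]. When the medium is connected to a source, each mode acquires a finite lifetime, which grows exponentially with its distance from the input. The energy left by a pulse therefore escapes over a very wide range of times.

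Bobowski [2] simulated this process in a transmission line (TL) of 500 random segments. At strong disorder he found that the energy falls as $t^q$ with $q\approx-1.1$. He also found that the spectral energy, averaged over 500 realizations, falls exponentially along the line.

Here we solve the late-time problem for this model. Our main result is that, in a long line,

$$
\langle E(t)\rangle\sim\frac{A}{t},\qquad A=\pi\int S(\omega)\,\frac{\rho(\omega)}{\gamma(\omega)}\,d\omega. \tag{1}
$$

Here $S$ is the energy spectrum of the pulse, and $\rho$ and $\gamma$ are the density of states and the Lyapunov exponent per segment. All of our results are analytical.

## II. Anderson Localization and Energy Leakage

Earlier quantitative treatments rely on a small parameter. In the diffusion limit, where the localization length greatly exceeds the wavelength, White, Sheng, Zhang and Papanicolaou found that the mean reflected power decays as $t^{-2}$ [3,4]. This corresponds to a stored energy proportional to $1/t$. Weak-disorder theory also covers waveguides [5] and the Wigner delay time [6]. Most recently, Fyodorov and Meibohm [7] and Fyodorov [8] obtained the density of resonances at weak disorder, the latter for finite length and arbitrary coupling to the source.

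For arbitrary disorder but weak coupling, Kunz and Shapiro [9] found that the density of small decay rates $\Gamma$ is $\rho/(2\gamma\Gamma)$. Gurevich and Shapiro [10] explain why the perturbative argument fails at strong coupling, and also treat the limit of very strong disorder. Klopp [11] proved Poisson statistics for resonances at fixed disorder after dividing $\log\Gamma$ by a diverging scale, which does not resolve $\Gamma$ to within a constant factor.

The exponent in Eq. (1) is therefore expected, and its coefficient is suggested by Ref. [9]. Our contribution is to prove the time-domain law, with its coefficient and finite-length cutoff, with no small parameter in either the disorder or the coupling. To our knowledge this has not been done before.

The proof uses several existing ideas: complex frequency as a probe of long times [5,7], a localized mode viewed as a cavity between random mirrors [12,13], and averaging over one random parameter [14]. The renewal theorem for random matrices [16] takes the place of the diffusion approximation.

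## III. Counting Trapped Modes

This section gives the standard heuristic picture [10]. It is not used in the proofs.

A mode at depth $k$ has decay rate $\Gamma\approx e^{-2\gamma k}$. The number of modes in $d\omega\,d\Gamma$ is then $\rho\,d\omega\,d\Gamma/(2\gamma\Gamma)$. An isolated narrow resonance captures energy $2\pi S\Gamma$ from the pulse. Adding independent resonances gives

$$
\int d\omega\int_0^\infty\frac{\rho\,d\Gamma}{2\gamma\Gamma}\;2\pi S\,\Gamma e^{-\Gamma t}=\frac At .
$$

This argument ignores the fluctuations of $\log\Gamma$, which grow as $\sqrt k$. It also ignores overlapping resonances and the effect of the source on the modes. We now give a derivation that needs no expansion in modes.

## IV. Disordered Transmission Lines and the $1/t$ Law

The line has $n$ segments, an open circuit at its far end, and a source of any impedance $Z_0>0$. Segment $k$ has impedance $Z_k=\sqrt{L_k/C_k}$ and an exponentially distributed length of mean $\ell_{\rm mfp}$. Its transit time is thus $\tau_k=s_k\epsilon_k$, where $s_k=\ell_{\rm mfp}\sqrt{L_kC_k}$. The $\epsilon_k$ are unit exponentials, independent of each other and of all $(Z_j,s_j)$. We assume:

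* The pairs $(Z_k,s_k)$, $k\ge1$, are independent and lie in a fixed compact subset of $(0,\infty)^2$.
* Their laws $P_k$ approach a bulk law $P$, with $\sum_k\|P_k-P\|_{\rm TV}<\infty$.
* $Z$ is not constant under $P$.

These conditions cover the model of Ref. [2], including its gradual onset of disorder, once its Gaussian $L_k$ and $C_k$ are truncated to compact positive intervals.

The incident pulse is a nonzero complex signal $f(t)$ with power $|f|^2$. Its transform $F(\omega)=\int fe^{i\omega t}dt$ is smooth and supported in a compact interval $J\subset(0,\infty)$, and $S=|F|^2/2\pi$. The electromagnetic energy in the line is $E_n(t)$.

We fix a unit of time and write $z=\omega+i\eta$ and $\Lambda=\log(1/\eta)$. The ensemble average is $\langle\cdot\rangle$, and $\langle\cdot\rangle_k$ averages over $\epsilon_k$ alone. Positive constants $c,C$ do not depend on $n$, $k$, $\omega\in J$ or small $\eta\geq0$.

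### A. Scattering Formalism

Measure position $x$ by travel time. For time dependence $e^{-izt}$, write $V=\sqrt Z(p+q)$ and $I=(p-q)/\sqrt Z$. Within a segment, the telegrapher's equations become $\partial_xp=izp$ and $\partial_xq=-izq$. To any field we assign

$$
N=\int(|p|^2+|q|^2)\,dx,\qquad B=2\int pq\,dx .
$$

If $(\tilde p,\tilde q)$ is a solution at frequency $\tilde z$, then

$$
\partial_x(|p|^2-|q|^2)=-2\eta(|p|^2+|q|^2),\qquad
\partial_x(p\tilde q-q\tilde p)=i(z-\tilde z)(p\tilde q+q\tilde p).
$$

Both differentiated quantities are continuous at interfaces. Let $\psi$ be the field produced by a unit wave from the source, and $R(z)$ its reflection coefficient. Integrating the two identities gives

$$
1-|R|^2=2\eta N,\qquad R'=iB,\qquad |B|\le N\le 1/2\eta. \tag{2}
$$

We next regard segment $k$ as a cavity. The section between the source and its left end has transmission amplitude $\theta_k$, the same in both directions, and reflection coefficient $\lambda_k$ from the right. The section beyond its right end has reflection coefficient $\mu_k$. Let $W_k^-,B_k^-$ be the values of $N,B$ in the left section when a unit wave enters it from the cavity. Define $W_k^+,B_k^+$ likewise for the right section. None of these quantities depends on $\epsilon_k$. With $T_k=|\theta_k|^2$, the same identities give

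$$
1-|\lambda_k|^2=T_k+2\eta W_k^-,\quad 1-|\mu_k|^2=2\eta W_k^+,\quad \lambda_k'=iB_k^-,\quad \mu_k'=iB_k^+. \tag{3}
$$

The round-trip gain is $G_k=\lambda_k\mu_ke^{2iz\tau_k}$. The forward amplitude of $\psi$ at the left end of the cavity is $a_k=\theta_k/(1-G_k)$. The contribution $e_k$ of segment $k$ to $N$ therefore satisfies

$$
e_k\le\frac{2\tau_kT_k}{|1-G_k|^2}\le d_k\equiv2\tau_k\Pi(G_k),\qquad \Pi(G)=\frac{1-|G|^2}{|1-G|^2}. \tag{4}
$$

These inequalities hold for any passive termination, and their mirror images hold for incidence from the right.

Put $r=(Z_{k+1}-Z_k)/(Z_{k+1}+Z_k)$, whose modulus is bounded away from 1. Adding one segment gives

$$
\lambda_{k+1}=\frac{\lambda_ke^{2iz\tau_k}-r}{1-r\lambda_ke^{2iz\tau_k}},\qquad
\theta_{k+1}=\frac{\sqrt{1-r^2}\,e^{iz\tau_k}\,\theta_k}{1-r\lambda_ke^{2iz\tau_k}}. \tag{5}
$$

In particular $T_{k+1}\le CT_k$. More generally, suppose the section between the left ends of segments $j$ and $k$ has transmission $\theta_{jk}$ and reflections $c_{jk}$ (from the left) and $\lambda_{jk}$ (from the right). Then

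$$
\theta_k=\frac{\theta_j\theta_{jk}}{1-c_{jk}\lambda_j},\qquad \lambda_k=\lambda_{jk}+\frac{\theta_{jk}^2\lambda_j}{1-c_{jk}\lambda_j}. \tag{6}
$$

These recursions may be started from any $\lambda_j$ in the closed unit disk.

### B. Averaging details

**Products of random matrices.** At real frequency, a segment acts on $(V,iI)$ by

$$
\mathbf M_k=\begin{pmatrix}\cos\omega\tau_k&Z_k\sin\omega\tau_k\\-Z_k^{-1}\sin\omega\tau_k&\cos\omega\tau_k\end{pmatrix}.
$$

Under the bulk law these matrices are bounded, independent and identically distributed. Their support contains two distinct conjugates of $SO(2)$, so it generates $SL_2(\mathbb R)$. We use two published results for such products. Let $\mathbf x_k=\mathbf M_k\cdots\mathbf M_1\mathbf x$ for a real unit vector $\mathbf x$, and let $[\mathbf x_k]$ be its direction.

*Furstenberg's theorem* [15]. The direction has a unique stationary law $\nu$. The mean logarithmic growth per step under $\nu$ is a number $\gamma>0$. Moreover $k^{-1}\log|\mathbf x_k|\to\gamma$ almost surely, and in mean uniformly in $\mathbf x$.

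*The renewal theorem* [16]. For continuous, compactly supported $h$,

$$
\lim_{v\to\infty}\sum_k\big\langle h([\mathbf x_k],\log|\mathbf x_k|-v)\big\rangle=\frac1\gamma\iint h(\xi,v')\,\nu(d\xi)\,dv'. \tag{7}
$$

To apply them, note that $(p,q)=(\lambda_k,1)/\theta_k$ are the values of a single solution at the left ends of successive segments. Hence $1/T_k$ is comparable to the squared norm of $(V,iI)$, and

$$
-k^{-1}\log T_k(\omega)\to2\gamma\quad\text{almost surely}. \tag{8}
$$

If the recursion starts on the unit circle, $(V,iI)$ is a constant multiple of a real vector $\mathbf x_k$. In that case $\lambda_k$ and $\log T_k+2\log|\mathbf x_k|$ are continuous functions of $[\mathbf x_k]$ and $Z_k$.

**Averaging over one length.** Expand $\Pi(G)=1+2\,\mathrm{Re}\sum_{m\ge1}G^m$. For $a>0$,

$$
\langle\tau_k^ae^{2imz\tau_k}\rangle_k=\langle\tau_k^a\rangle_k\,(1-2imzs_k)^{-1-a},
$$

which is absolutely summable in $m$. Thus $\langle\tau_k^a\Pi(G_k)\rangle_k\le C_a$. For $a=1$ we obtain

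$$
\langle d_k\rangle_k=2\pi\kappa(\lambda_k\mu_k,s_k,z),\qquad
\kappa(\zeta,s,z)=\frac s\pi\Big[1+2\,\mathrm{Re}\sum_{m\ge1}\frac{\zeta^m}{(1-2imzs)^2}\Big]. \tag{9}
$$

The function $\kappa$ is bounded and continuous for $|\zeta|\le1$. For $|\zeta|=1$ and $\eta=0$, Poisson summation gives

$$
\kappa=\sum_m\kappa_m,\qquad \kappa_m=\frac{x_me^{-x_m/s}}{\omega s}>0, \tag{10}
$$

where the $x_m$ are the positive solutions of $\zeta e^{2i\omega x}=1$.

The phase $2\omega\tau_k$ modulo $2\pi$ has a density bounded above and below. Since $|1-G|\ge c|\arg G|$, it follows that $\langle|1-G_k|^{-a}\rangle_k\le C_a$ for $0<a<1$.

Define $u_k=T_k/\eta$. These bounds and Eq. (4) give, for $0<\beta<1/4$,

$$
\langle(1+\tau_k)e_k\rangle_k\le C,\qquad \langle e_k\rangle_k\le Cu_k^{1/2},\qquad\langle e_k^\beta\rangle_k\le CT_k^\beta. \tag{11}
$$

For the middle bound, use $e_k\le d_k[T_k/(1-|G_k|^2)]^{1/2}$ and $1-|G_k|^2\ge c\min(1,\eta\tau_k)$.

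**Decay of the transmission.** Let $\mathcal F_j$ denote the data of segments $1,\dots,j$.

**Lemma 1.** *There is $\beta\in(0,1/4)$ such that, for small $\eta\ge0$ and $k\ge j$,*

$$
\langle(T_k/T_j)^\beta\mid\mathcal F_j\rangle\le Ce^{-c(k-j)}. \tag{12}
$$

*This holds for any starting value $|\lambda_j|\le1$.*

*Proof.* Fix a real $\omega$ and take the bulk law. By Furstenberg's theorem, some $m$ gives $\langle\log(T_{j+m}/T_j)\rangle\le-1$ for all $Z_j$, $s_j$ and $|\lambda_j|=1$. The logarithm is bounded, so $\langle(T_{j+m}/T_j)^\beta\rangle\le1-\beta/2$ for small $\beta$. By Eq. (6) this average is subharmonic in $\lambda_j$, so the bound extends to the disk. By continuity and $P_k\to P$, the bound $1-\beta/4$ holds in the actual line for $z$ near $\omega$ and large $j$. Iterate, using $T_{k+1}\le CT_k$ for the boundedly many remaining steps. Finally, cover $J$ by finitely many such neighborhoods and take the smallest $\beta$, as Jensen's inequality allows. ∎

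Apply Eq. (12) at the first visit of $\log T_k$ to a given unit interval. It shows that the number of visits has an exponential tail, uniformly in the interval. Consequently, for every $a>0$,

$$
\sum_k\langle\min(u_k,1/u_k)^a\rangle\le C_a. \tag{13}
$$

**Distant segments.** Let $W^\pm_{k,M}$ be the part of $W_k^\pm$ stored more than $M\ge0$ segments from $k$. Then

$$
\langle(W^+_{k,M})^\beta\mid\mathcal F_k\rangle\le Ce^{-cM},\qquad
\sum_k\big\langle u_k^\beta\min(1,W^-_{k,M}/u_k)\big\rangle\le Ce^{-cM}. \tag{14}
$$

The first bound follows from Eqs. (11) and (12), applied to the line beyond $k$.

For the second, the wave sent left from the cavity has amplitude $\theta_k/\theta_j$ at the left end of segment $j$. Its energy in that segment is at most $\sigma_jT_k/T_j$, where $\sigma_j=2\tau_je^{2\eta\tau_j}$. Therefore

$$
\min(1,W^-_{k,M}/u_k)\le\sum_{j<k-M}(1+\sigma_j)\min(1,1/u_j).
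$$

Multiply by $u_k^\beta$ and sum over $k$ using Eq. (12). Then use $\langle\sigma_j\rangle_j\le C$ and sum over $j$ using Eq. (13).

Now cut the line open after segment $k+M$. By the mirror image of Eq. (6), this changes $\mu_k$ by at most $2|\theta|^2/(|1-G||1-\tilde G|)$. Here $\theta$ is the transmission from the cavity to segment $k+M$, and $G,\tilde G$ are the gains in that segment for the two terminations. Averaging over $\epsilon_{k+M}$ and using Eq. (12) gives

$$
\langle|\Delta\mu_k|^\beta\mid\mathcal F_k\rangle\le Ce^{-cM}. \tag{15}
$$

The mirror argument gives $\langle|\Delta\lambda_k|^\beta\rangle\le Ce^{-cM}$ for a cut on the left.

**The bulk cavity.** These estimates define, as limits, the variables

$$
X=(s,\lambda,\mu,W^\pm,B^\pm)
$$

of one segment in a two-sided line with law $P$. We write $X_k$ for the corresponding variables in the actual line. The coefficients $\lambda,\mu$ are continuous in probability in $z$. At real frequency they have unit modulus, and $\lambda$ has the law induced by $\nu$.

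A real-frequency solution with $|p|=|q|$ at one point can be multiplied by a constant phase so that $q=\bar p$ there. Propagation and interfaces both preserve this relation. Hence, at real frequency,

$$
B^-=\lambda W^-,\qquad B^+=\mu W^+. \tag{16}
$$

### C. Results: Steady illumination

The density of states per segment is

$$
\rho(\omega)=\langle\kappa(\lambda\mu,s,\omega)\rangle>0. \tag{17}
$$

To see this, put open circuits at both ends of the line. Its eigenfrequencies solve $G_k=1$, and a mode has a fraction $2\tau_k/W$ of its energy in segment $k$, where $W=W_k^-+W_k^++2\tau_k$. By Eqs. (3) and (16), $\partial_\omega\arg G_k=W$. Along each eigenvalue branch we therefore have $|d\tau_k/d\omega|=W/2\omega$.

Changing variables from $\tau_k$ to $\omega$ shows that the mean density of modes, weighted by their energy fraction in segment $k$, is the sum in Eq. (10). These fractions add to one. Summing over $k$, dividing by $n$ and using Eq. (15) proves Eq. (17).

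Likewise, Eq. (5) and Furstenberg's theorem give

$$
\gamma=\gamma_\infty+\langle\log|1-r\lambda e^{2i\omega\tau}|\rangle,\qquad
\gamma_\infty=\Big\langle\log\frac{Z+Z'}{2\sqrt{ZZ'}}\Big\rangle,
$$

where $Z,Z'$ are independent bulk impedances. Both $\rho$ and $\gamma$ are thus continuous in $\omega$. Bounding the series in Eq. (9) and the series for the logarithm term by term, after averaging over the length, yields

$$
|\pi\rho-\langle s\rangle|\le\frac{\pi^2\langle1/s\rangle}{12\,\omega^2},\qquad
|\gamma-\gamma_\infty|\le\frac{\pi^2\langle|r|/s\rangle}{12\,\omega}. \tag{18}
$$

Let $V_k$ be the voltage at the left end of segment $k$ for a unit incident wave of real frequency.

**Proposition 1.** *As $k\to\infty$ and $n-k\to\infty$, $\langle e_k\rangle\to2\pi\rho$. Also $\langle|V_k|^2\rangle\ge c$ for $2\le k\le n$. In contrast, the average of $|V_k|^2$ over $\mathcal N$ realizations is at most $e^{-ck}$, except with probability at most $C\mathcal Ne^{-ck}$.*

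*Proof.* At real frequency $e_k=d_k$, so the first claim follows from Eqs. (9), (15) and (17).

Next, $|V_k|^2=Z_k|1+w|^2\,\Pi(\lambda_kw)$, where $w=\mu_ke^{2i\omega\tau_k}$ has unit modulus. The lower bound on the phase density and the Poisson integral formula give $\langle|V_k|^2\rangle_k\ge c(1+\mathrm{Re}\,\lambda_k)$. By Eq. (5), this is bounded below when the phase of $\lambda_{k-1}e^{2i\omega\tau_{k-1}}$ is small, an event of probability at least $c$.

Finally, $\langle|V_k|^{2\beta}\rangle\le C\langle T_k^\beta\rangle\le Ce^{-ck}$. Markov's inequality and a union bound give the last claim. ∎

The absence of decay in the mean is familiar at weak disorder [17]. It arises because rare resonant realizations carry the average.

### D. Results: Weak absorption

Times of order $1/\eta$ are governed by the cavities with $T_k$ of order $\eta$. The next lemma counts them. Throughout this subsection, $\eta\to0$ and $n/\Lambda\to\alpha\in(0,\infty]$.

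**Lemma 2.** *Let $g(X,v)$ be bounded, Lipschitz, and zero for large $|v|$. If $2\gamma\alpha>1$, then*

$$
\sum_{k\le n}\langle g(X_k,\log u_k)\rangle\to\frac1{2\gamma}\int\langle g(X,v)\rangle\,dv, \tag{19}
$$

*where $X_k$ is evaluated at $z$ and $X$ at $\omega$. If $2\gamma\alpha<1$, the limit is zero.*

*Proof. Step 1: real frequency.* We first prove the analogue of Eq. (19) for the sum over all $k\geq1$ of a continuous, compactly supported function of $(\lambda_k(\omega),Z_k,s_k,\log T_k(\omega)+\Lambda)$. For a bulk line started on the unit circle, this is Eq. (7) after averaging over $(Z_k,s_k)$.

For the actual line, fix a large $j$. The segments beyond $j$ can be coupled to bulk segments, with a failure probability that vanishes as $j\to\infty$. Start a comparison recursion with $\tilde T_j=T_j$ and with $\tilde\lambda_j$ a point of the circle nearest to $\lambda_j$. Then $|\lambda_j-\tilde\lambda_j|\le T_j$.

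Adding a segment changes $c_{jk}$ by at most $C|\theta_{jk}|^2$, so $c_{jk}$ has an almost sure limit $c_{j\infty}$ by Lemma 1. This limit depends on $\epsilon_j$ only through the factor $e^{2i\omega\tau_j}$. Hence $|1-c_{j\infty}\tilde\lambda_j|\ge T_j^{1/2}$, except with probability at most $C\langle T_j^{1/2}\rangle$. When this holds and $T_j$ is small, Eq. (6) gives

$$
\lambda_k-\tilde\lambda_k\to0,\qquad\limsup_{k\to\infty}|\log(T_k/\tilde T_k)|\le CT_j^{1/2}.
$$

The indices contributing to either sum tend to infinity with $\Lambda$, and their number has a bounded second moment. The two mean sums therefore agree in the limit $\Lambda\to\infty$ followed by $j\to\infty$. By Eq. (8) and the same moment bound, indices with $|k/\Lambda-1/2\gamma|>\delta$ contribute $o(1)$ for every $\delta>0$.

*Step 2: complex frequency.* By Lemma 1, for fixed $K$,

$$
\sum_{k>\Lambda^2}\Pr(T_k\ge\eta/K)\le C_K\,\eta^{-\beta}e^{-c\Lambda^2}\to0 \tag{20}
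$$

at both $z$ and $\omega$. Only $k\le\Lambda^2$ need be considered.

The mirror image of Eq. (11) gives $\langle W_k^-\rangle\le Ck$. Since $|\lambda_k'|\le W_k^-$, integration from $\omega$ to $z$ gives the first of the bounds

$$
\langle|\lambda_k(z)-\lambda_k(\omega)|\rangle\le C\eta k,\qquad
\langle|\log T_k(z)-\log T_k(\omega)|\rangle\le C\eta k^2. \tag{21}
$$

The second follows by summing the logarithm of Eq. (5), whose denominator is bounded away from zero.

*Step 3: the remaining variables.* Truncate $W_k^\pm$ and $B_k^\pm$ to $M$ segments on each side. By Eq. (14), this changes the sum by $O(e^{-cM})$.

The truncated left variables are functions of $z$, $\lambda_{k-M}$ and segments $k-M,\dots,k$. When all the transit times are at most $\Lambda$, their derivatives in $z$ and $\lambda_{k-M}$ are bounded by a power of $\Lambda$. By Eq. (21) and Markov's inequality, replacing $z$ by $\omega$ changes these variables and $\log T_k$ by at most $\eta^{1/4}$ for all $k\le\Lambda^2$, outside an event of probability $O(\eta^c)$. The sum changes by $o(1)$.

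If $2\gamma\alpha<1$, the last statement of Step 1 now gives the limit zero. If $2\gamma\alpha>1$, both $k$ and $n-k$ diverge for the contributing indices. By Eq. (15), the conditional law of the truncated right variables then approaches its bulk value, uniformly in $Z_k$.

Average over everything except $(\lambda,Z,s,T)$ at index $k-M$. Since $\log(T_k/T_{k-M})$ is bounded at real frequency, this produces a test function of the kind used in Step 1. The shift by $\log(T_k/T_{k-M})$ disappears on integrating over $v$. Letting $M\to\infty$ proves Eq. (19). ∎

**Proposition 2.** *We have $\eta\langle|R'(z)|^2\rangle\le C$. Moreover,*

$$
\eta\langle|R'(z)|^2\rangle\to\begin{cases}\pi\rho/2\gamma,&2\gamma\alpha>1,\\0,&2\gamma\alpha<1.\end{cases} \tag{22}
$$

*Proof.* Share the quantity among the segments in proportion to their energy:

$$
\eta|R'|^2=\sum_ke_k\Psi,\qquad\Psi=\eta|B|^2/N\le\eta N\le\tfrac12 .
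$$

Fix $K\ge1$. We treat three ranges of $u_k$.

*Deep segments, $u_k\le1/K$.* By Eqs. (11) and (13), their total mean contribution is at most $CK^{-1/4}$.

*Shallow segments, $u_k\ge K$.* Write $\psi=\psi^0+a_k\chi$, where $\psi^0$ is the field in segments $1,\dots,k-1$ when segment $k$ is replaced by a matched load. With $w=\mu_ke^{2iz\tau_k}$, the field $\chi$ has amplitudes $(1,w)$ at the left end of the cavity. It sends a wave $w$ into the left section and a wave $e^{iz\tau_k}$ into the right section. Thus

$$
N(\chi)\le W_k^-+2\tau_k+W_k^+,\qquad B(\chi)=w^2B_k^-+2\tau_kw+e^{2iz\tau_k}B_k^+. \tag{23}
$$

Put $N_k^0=N(\psi^0)$. Equation (11), applied to the matched line, gives $\langle N_k^0\rangle\le Ck$. Together with Eq. (20), this gives

$$
\sum_k\langle\mathbf 1_{u_k\ge1/K}\min(1,\eta N_k^0)\rangle\le C\eta\Lambda^4+o(1)\to0. \tag{24}
$$

Since $1-|\lambda_k|\ge T_k/2$, we have $\eta|a_k|^2\le4/u_k$. Using $N\le2N_k^0+2|a_k|^2N(\chi)$ and Eq. (11),

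$$
\langle e_k\Psi\rangle_k\le C\min(1,\eta N_k^0)+C\min\Big(1,\frac{W_k^-}{u_k}\Big)+C\Big(\frac{1+W_k^+}{u_k}\Big)^\beta .
$$

Now average and sum over $u_k\ge K$. The first term gives $o(1)$ by Eq. (24). The second gives at most $CK^{-\beta}$ by Eq. (14). The third gives at most $CK^{-\beta/2}$ by Eqs. (13) and (14). Taking $K=1$ in the deep and shallow estimates proves the uniform bound.

*Intermediate segments.* Consider any sequence of configurations with $\eta\to0$, $u_k\to u\in(0,\infty)$, $\eta N_k^0\to0$ and $X_k\to X$, where $X$ satisfies Eq. (16). Near the $m$th transit time at which $\arg G_k=0$, use the variable $y=\eta^{-1}\arg G_k$. Set

$$
W_m=W^-+W^++2x_m,\qquad b_m=W_m+u/2 .
$$

Equation (3) gives $(1-G_k)/\eta\to b_m-iy$, uniformly for bounded $y$. By Eqs. (16) and (23), both $N(\chi)$ and $|B(\chi)|$ tend to $W_m$. By the Cauchy–Schwarz inequality, $\psi^0$ contributes $o(1)$ to $\eta N$ and $\eta B$. Therefore

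$$
\Psi\to\frac{uW_m}{b_m^2+y^2},\qquad\frac{e_k}{d_k}\to\frac u{2b_m},\qquad
d_k\,\frac{e^{-\tau_k/s_k}}{s_k}\,d\tau_k\to\kappa_m\frac{2b_m\,dy}{b_m^2+y^2}.
$$

The limiting measures have total mass $2\pi\sum_m\kappa_m$. By Eqs. (9) and (10), this is the entire limit of $\langle d_k\rangle_k$. Since $e_k\Psi\le d_k/2$, the other values of $\tau_k$ contribute nothing in the limit. Integrating over $y$ gives

$$
\langle e_k\Psi\rangle_k\to H(X,u)=\sum_m\kappa_m\frac{4\pi W_mu^2}{(u+2W_m)^3}.
$$

The left side is bounded, and the convergence holds along every such sequence. We may therefore combine it with the weak convergence given by Lemma 2 and Eq. (24), using a Lipschitz cutoff in $\log u_k$. The deep and shallow estimates then allow the cutoff to be removed. The limit is zero if $2\gamma\alpha<1$. If $2\gamma\alpha>1$, it is

$$
\frac1{2\gamma}\Big\langle\int_0^\infty H(X,u)\frac{du}u\Big\rangle=\frac\pi{2\gamma}\Big\langle\sum_m\kappa_m\Big\rangle=\frac{\pi\rho}{2\gamma},
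$$

because $\int_0^\infty4Wu\,(u+2W)^{-3}du=1$ for every $W>0$. ∎

The last integral is the reason an exact answer exists at strong disorder. We do not know the distribution of the cavity delay $W_m$, but it drops out.

### E. Results: Pulses

**Theorem 1.** *Let $t\to\infty$ with $n/\log t\to\alpha\in(0,\infty]$. Suppose that $\{\omega\in J:2\gamma(\omega)\alpha=1\}$ has measure zero, which excludes at most countably many finite $\alpha$. Then*

$$
t\,\langle E_n(t)\rangle\to\pi\int_{2\gamma(\omega)\alpha>1}S(\omega)\frac{\rho(\omega)}{\gamma(\omega)}\,d\omega\equiv A_\alpha. \tag{25}
$$

*In addition, $\langle E_n(t)\rangle\le C_f/t$ for all $n$ and $t>0$, with $C_f$ depending on the pulse.*

Taking $\alpha=\infty$ gives Eq. (1). This includes the semi-infinite line, since the finite propagation speed gives $E_n(t)\to E_\infty(t)$ at fixed $t$.

*Proof.* Let $f_{\rm r}$ be the reflected signal. Energy conservation and $|R(\omega)|=1$ give

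$$
E_n(t)=\int_t^\infty(|f_{\rm r}|^2-|f|^2)\,dt'. \tag{26}
$$

The term containing $f$ decays faster than any power of $t$.

Let $\phi(t)=te^{-\eta t}\mathbf 1_{t>0}$. We claim that, in every realization,

$$
\Big|\,\|\phi f_{\rm r}\|_2-\Big(\int S\,|R'(\omega+i\eta)|^2d\omega\Big)^{1/2}\Big|\le C_f. \tag{27}
$$

Split $f$ into pieces $f_j=f\mathbf 1_{[j,j+1)}$, $j\in\mathbb Z$, with transforms $F_j$ and reflections $f_{{\rm r},j}$. Let $\tilde F_j$ be the transform of $e^{-\eta(t-j)}f_j$. By causality, $\phi(t-j)f_{{\rm r},j}$ has transform

$$
-iR'(z)\tilde F_j+R(z)(-i\partial_\omega-j)\tilde F_j .
$$

The second term represents a signal of norm at most $\|f_j\|_2$. Replacing $\tilde F_j$ by $F_j$ in the first term costs at most $\|f_j\|_2/2$, because $|R'|\le1/2\eta$. Replacing $\phi(t-j)$ by $\phi(t)$ costs at most $|j|\,\|f_j\|_2$, because $|\phi'|\le1$. These errors are summable over $j$, which proves Eq. (27).

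Now define measures $m_t$ on $[0,\infty)$ by

$$
m_t([0,x])=\frac1t\int_0^{xt}t'^2\,\langle|f_{\rm r}(t')|^2\rangle\,dt' .
$$

Take $\eta=\sigma/t$ in Eq. (27). Proposition 2 and dominated convergence give $\int e^{-2\sigma x}m_t(dx)\to A_\alpha/2\sigma$ for every $\sigma>0$. By the continuity theorem for Laplace transforms, $m_t$ converges vaguely to $A_\alpha\,dx$.

The uniform bound in Proposition 2, with $\sigma=1/x$, also gives $m_t([0,x])\le C_fx$ for $x\ge1$ and large $t$. This controls the tail of the next integral, so

$$
t\int_t^\infty\langle|f_{\rm r}|^2\rangle\,dt'=\int_1^\infty\frac{m_t(dx)}{x^2}\to A_\alpha .
$$

The same bound shows that the integral is bounded uniformly in $n$. Equation (26), together with $E_n\le\|f\|_2^2$, now proves both claims. ∎

The law can also be seen without an ensemble average.

**Theorem 2.** *If $t\to\infty$ and $n/\log t\to\infty$, then*

$$
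\frac1{\log t}\int_0^tE_n(t')\,dt'\to A\ \text{ in }L^1,\qquad\frac{\log E_n(t)}{\log t}\to-1\ \text{ in probability}. \tag{28}
$$

*Proof.* Set $\eta=1/t$. We first repeat the argument for Eq. (27) with the field inside the line. The field due to $f_j$ has norm at most $\|f_j\|_2$ at all times. After weighting by $e^{-\eta(t'-j)}$, its transform is $\psi(z)\tilde F_j$. Replacing $\tilde F_j$ by $F_j$ costs at most $\sqrt\eta\,\|f_j\|_2$, by Eq. (2). On $t'>j$, the weight differs from $e^{-\eta t'}\mathbf 1_{t'>0}$ by at most $C(1+|j|)$ in $L^2$. Hence

$$
\Big|\Big(\int_0^\infty e^{-2\eta t'}E_n\,dt'\Big)^{1/2}-\Big(\int S\,N(z)\,d\omega\Big)^{1/2}\Big|\le C_f .
$$

Put $Y=\Lambda^{-1}\int SN\,d\omega$. By this estimate and Theorem 1, $Y$ differs from the first quantity in Eq. (28) by $o(1)$ in $L^1$, and $\langle Y\rangle\to A$. It therefore suffices to show that $\langle(Y-A)_+\rangle\to0$.

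Fix $\delta>0$. Write $S$ as a finite sum of continuous functions $S_i\ge0$, such that $\gamma_i\le\gamma\le(1+\delta)\gamma_i$ on the support of $S_i$. With $k_i=\lceil(1+\delta)\Lambda/2\gamma_i\rceil$, use

$$
N\le\sum_{k\le k_i}d_k+\sum_{k>k_i}e_k .
$$

By Eq. (11), $\langle e_k\rangle\le C\langle\min(1,u_k^{1/2})\rangle$. For a large constant $C_1$, Lemma 1 makes the terms with $k>C_1\Lambda$ negligible. For $k_i<k\le C_1\Lambda$, Eqs. (8) and (21) give $u_k\to0$ in probability, uniformly in $k$. The second sum, integrated against $S_i$, thus has mean $o(\Lambda)$.

For the first sum, we claim that

$$
\frac1{k_i}\sum_{k\le k_i}\int S_i\,d_k(\omega+i\eta)\,d\omega\to2\pi\int S_i\,\rho\,d\omega\quad\text{in }L^1. \tag{29}
$$

The function $d_k$ is positive and harmonic in the upper half-plane, with $d_k\le2\tau_k+2/\eta$. Raising the integration line by $\eta_1$ is equivalent to convolving $S_i$ with a Poisson kernel. This changes $S_i$ by at most $o(1)/(1+\omega^2)$ as $\eta_1\to0$. The resulting error in Eq. (29) is uniformly small, because

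$$
\int\frac{d_k(\omega+i\eta)}{1+\omega^2}\,d\omega=\pi d_k(i+i\eta)\le2\pi(\tau_k+1).
$$

On the raised line, Eq. (15) approximates $d_k$ uniformly in $L^1$ by a function of $2M+1$ neighboring segments. The average of these functions over $k\le k_i$ has variance $O(M/k_i)$ at fixed $\eta_1$. By Eq. (9), $\langle d_k\rangle\to2\pi\rho$ as $k,n-k\to\infty$ and the height tends to zero. Taking $t\to\infty$, then $M\to\infty$, then $\eta_1\to0$ proves Eq. (29).

Thus $Y$ is bounded above by a variable converging in $L^1$ to at most $(1+\delta)^2A$. Letting $\delta\to0$ proves the first claim.

For the second claim, Markov's inequality gives $E_n(t)\le t^{-1+\delta}$ with probability tending to one. The first claim gives $\int_t^{t^{1+\delta}}E_n\,dt'\ge2$, also with probability tending to one. Since $E_n(t')\le E_n(t)+\int_t^\infty|f|^2$ for $t'\geq t$, this implies $E_n(t)\ge t^{-1-\delta}$ for large $t$. ∎

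### F. Discussion

The coefficient $A$ depends only on the pulse and the bulk of the line. Neither the source impedance nor the onset of disorder enters. In the picture of Sec. III, a more reflective input reduces the decay rates by a factor, and the measure $d\Gamma/\Gamma$ is unchanged by such a rescaling.

When the segments are long compared with the wavelength, Eq. (18) makes the coefficient explicit at any disorder strength:

$$
\frac{A}{\int S\,d\omega}\;\longrightarrow\;\frac{\ell_{\rm mfp}\langle\sqrt{LC}\rangle}{\big\langle\log\big[(Z+Z')/(2\sqrt{ZZ'})\big]\big\rangle}. \tag{30}
$$

This is the transit time across one localization length, which is also the time scale found in the diffusion limit [3,4].

Theorem 1 says that frequency $\omega$ contributes to the $1/t$ tail until $\log t\approx2\gamma(\omega)n$. This permits a rough comparison with Ref. [2]. If $L$ and $C$ have a small relative standard deviation $a$, then $\gamma_\infty\approx a^2/8$. Discounting the gradual onset leaves about 300 effective segments, so $2\gamma n\approx75a^2$. The simulated window of about $9\ \mu$s corresponds to $\log t\approx4$ to $5$ in the units of Eq. (30). The tail should thus begin to outlast that window between $a=0.2$ and $a=0.3$, where the crossover was reported. This comparison is only an estimate.

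Proposition 1 indicates that the exponential tails of the averaged spectral energy in Ref. [2] come from finite sampling. The true mean has no such tail. A sample-independent decay rate is given instead by the logarithmic growth law, Eq. (8).

Our proofs use random segment lengths and a pulse spectrum that avoids zero frequency. They give no rate of convergence, so they do not quantify the gap between the exponent $-1$ and the finite-window fit of Ref. [2], which also used $\sum_k|v_k|^2$ as a proxy for the energy. We have not determined the distribution of $tE_n(t)$ at a single time.

## V. Summary

We have shown that the mean energy left by a pulse in a long disordered TL is asymptotic to $A/t$, with $A=\pi\int S\rho/\gamma\,d\omega$, at any disorder strength and any source impedance. In a finite line, each frequency leaves this tail when $\log t$ reaches $2\gamma n$. A typical single line has the same exponent, and its logarithmic time average has the same coefficient.

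The derivation treats each segment as a cavity. Averaging over the cavity length produces the density of states, the renewal theorem produces the Lyapunov exponent, and the remaining details of the disorder cancel.
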